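\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Birational types of supersingular strata]{Birational types of supersingular strata and of classical Deligne--Lusztig varieties}
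\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Deligne--Lusztig varieties of classical groups up to birational and purely inseparable maps. Every irreducible component is equivalent to a product of a projective space and of varieties of maximal linear subspaces on odd-dimensional Hermitian hypersurfaces. The main case is that of the unitary groups in an odd number of variables, where we show that exactly one elliptic class of the Weyl group gives a variety that is not unirational. It follows that a component is unirational if and only if its smooth compactification is simply connected. The classification extends to affine Deligne--Lusztig varieties, and to the supersingular parts of all Kottwitz--Rapoport strata of Siegel moduli spaces.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and put $k=\overline{\F}_p$. Write $\mathcal{S}_g$ for the locus of supersingular points in the moduli space $\mathcal{A}_g$ of principally polarised abelian varieties of dimension $g$ over $k$. At a generic point of $\mathcal{S}_g$, or of one of its natural strata, one would like to know two things: the abelian variety lying over the point, and the residue field of the point.

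The automorphism group of the generic abelian variety is the subject of Oort's conjecture. Karemaker and Yu \cite{KY} proved this conjecture for even $g$ and $p\ge5$. Viehmann \cite{Vie} then settled it completely, and another proof for odd $p$ is given in \cite{KY2}. In this paper we study the residue field, that is, the birational type of the stratum.

The argument of \cite{KY} uses that the union of the supersingular Ekedahl--Oort strata is covered by Lagrangian Grassmannians, which are rational. Other strata are more complicated. The components of $\mathcal{S}_3$ are covered by ruled surfaces over a Hermitian curve \cite{LO}. The individual supersingular Ekedahl--Oort strata are described by Deligne--Lusztig varieties of symplectic groups \cite{Hoe}, and unitary groups appear as well for the supersingular Kottwitz--Rapoport strata \cite{GY}. Thus one is led to ask for the birational type of an arbitrary Deligne--Lusztig variety $X(w)$ of a classical group.

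The Picard groups and canonical divisors of these varieties have been studied by Hansen \cite{Han} and by G\"ortz and Schr\"oer \cite{GS}. Fermat hypersurfaces of degree $q+1$, where $q$ is a power of $p$, are closures of Deligne--Lusztig varieties in projective space. In dimension at least two they are unirational, although they are of general type for large $q$; see Shioda \cite{Shi74} and Shimada \cite{Shm}. Shioda \cite{Shi77} conjectured that every simply connected supersingular surface is unirational. Church \cite{Chu} has disproved this, while Zou \cite{Zou} has proved it for K3 surfaces of Artin invariant at most nine. Since the Frobenius eigenvalues of a Deligne--Lusztig variety are roots of unity times powers of $q^{1/2}$, one may ask whether Shioda's prediction holds for these varieties, in any dimension.\\

Call two varieties \emph{inseparably birational}, written $X\sim X'$, if their function fields have $k$-isomorphic perfect closures. Call $X$ \emph{inseparably rational} if $X\sim\PP^d$ for some $d$. A connected reductive group over $\F_q$ is \emph{classical} if its adjoint group is a product of Weil restrictions of absolutely simple groups of types $A$, ${}^2A$, $B$, $C$, $D$ and ${}^2D$. For $n\ge1$, let $Y_n(q)$ be the variety of $(n-1)$-planes on the Fermat hypersurface of degree $q+1$ in $\PP^{2n}$. It is smooth and projective of dimension $n$, and $Y_1(q)$ is the Hermitian curve. These varieties have been studied by Vollaard and Wedhorn \cite{VW} and by Cheng \cite{Che}. Our main result says that they are the only obstruction to inseparable rationality.

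\begin{introtheorem}\label{thm:A}
Let $X$ be an irreducible component of a Deligne--Lusztig variety of a classical group over $\F_q$. Then
\begin{equation}\label{eq:form}
X\sim \PP^a\times Y_{n_1}(q_1)\times\dots\times Y_{n_s}(q_s)
\end{equation}
for some $a,s\ge0$, some $n_i\ge1$ and some powers $q_i$ of $q$. The product of the $Y_{n_i}(q_i)$ contains no rational curve, and up to $\sim$ it is determined by $X$.
\end{introtheorem}

\begin{introtheorem}\label{thm:B}
For $X$ as in Theorem~\ref{thm:A}, the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is inseparably rational;
\item[(ii)] $X$ is unirational;
\item[(iii)] every rational map from $X$ to an abelian variety is constant;
\item[(iv)] the smooth projective models of $X$ are simply connected.
\end{enumerate}
If $X$ is a component of $X(w)$ for the unitary group $\mathrm{U}_{2n+1}$, then these conditions fail if and only if, in the Bruhat order,
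\begin{equation}\label{eq:bruhat}
(s_n\le w\ \text{ or }\ s_{n+1}\le w)\qquad\text{and}\qquad s_ns_{n+1}s_n\not\le w.
\end{equation}
\end{introtheorem}

\begin{introtheorem}\label{thm:C}
Let $\mathbf{G}$ be an unramified reductive group of classical type over a non-archimedean local field. Then every irreducible component of every affine Deligne--Lusztig variety $X_w(b)$ in the affine flag variety of $\mathbf{G}$ is of the form \eqref{eq:form}. Conditions (i), (ii) and (iii) are equivalent for such a component.
\end{introtheorem}

For Siegel moduli spaces at most one factor $Y_m(p)$ occurs; see Corollary~\ref{cor:siegel}. We do not treat exceptional groups. In the affine case our proof computes the factors in \eqref{eq:form} by a recursion, and we do not have a closed formula for them.\\

We outline the proof. On the big cell, $X(w)$ maps to a similar variety for any rational Levi subgroup. This goes back to Lusztig \cite{Lus} for Coxeter elements, and was developed by Dudas \cite{Dud} in order to compute cohomology. If the unipotent radical is abelian, then the generic fibre is open in a commutative unipotent group, whose components become affine spaces over a perfect field. The same phenomenon underlies Shioda's parametrisation of Fermat surfaces.

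The difficulty lies with $\mathrm{U}_{2n+1}$, which has no proper rational parabolic subgroup with abelian radical. We use a radical with two steps. The second step can still be linearised, provided that $w$ has a reduced word ending in $s_ns_{n+1}s_n$. We then show that every elliptic class other than the Coxeter class contains an element of minimal length of this shape. This element was suggested by the description of minimal length elements through rotations, due to He and Nie \cite{HN12}. The reduction method of Deligne and Lusztig \cite{DL} finishes the argument.\\

Section~\ref{sec:add} contains two preliminary lemmas. In Section~\ref{sec:words} we attach a birational type to any word in the simple reflections, and compare it with that of a Levi subgroup. Section~\ref{sec:unitary} treats the odd unitary groups. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:affine} deals with affine Deligne--Lusztig varieties and supersingular strata.

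\section{Inseparable maps and additive groups}\label{sec:add}

Varieties are reduced and are defined over $k$. We apply the relation $\sim$ to irreducible varieties, and also to irreducible perfect schemes, using the residue field at the generic point. It is compatible with products. A dominant morphism $X\to X'$ of irreducible varieties that is injective on $k$-points gives $X\sim X'$.

\begin{lemma}\label{lem:basic}
Let $X$ be an irreducible variety.
\begin{enumerate}
\item If $X$ is inseparably rational, then it is unirational, and each smooth projective model of $X$ is simply connected.
\item Suppose that $X\sim\PP^a\times Y\sim\PP^{a'}\times Y'$, where $Y$ and $Y'$ are projective and contain no rational curve over any algebraically closed extension of $k$. Then $Y\sim Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The field $k(X)$ is finitely generated, so it lies in $k(t_1^{1/p^e},\dots,t_d^{1/p^e})$ for some $e$. This gives a purely inseparable dominant map from $\PP^d$ to $X$. If $\overline X$ is a smooth projective model, the map to $\overline X$ is defined on an open subset of $\PP^d$ whose complement has codimension at least two. This subset is simply connected by purity. A connected finite \'etale cover of $\overline X$ stays connected over it, because separable and purely inseparable extensions are linearly disjoint. Hence the cover is trivial.

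(2) Put $K=k(Y)^{\perf}$. The inclusion $k(Y')\subseteq k(X)^{\perf}=K(t_1,\dots,t_a)^{\perf}$ defines a rational map from a projective space over $K$ to $Y'_K$. This map is constant, so $k(Y')\subseteq K$. By symmetry, $k(Y')^{\perf}=K$.
\end{proof}

Let $V$ be a finite-dimensional $k$-vector space with an $\F_q$-structure and Frobenius morphism $F$. Let $K/k$ be a perfect field and let $\xi:K^m\to V_K$ be a linear map. Consider the $K$-group
\[
H(\xi):=\{(v,t)\in V_K\times\Ga^m : F(v)-v=\xi(t)\}.
\]

\begin{lemma}\label{lem:additive}\
\begin{enumerate}
\item Every connected component of $H(\xi)$ is isomorphic to $\A^m_K$.
\item If no nonzero $k$-linear form on $V$ vanishes on the image of $\xi$, then $H(\xi)$ is connected, and every torsor under it over $K$ is isomorphic to $\A^m_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The projection $H=H(\xi)\to\Ga^m$ is finite \'etale with kernel $V^F$. So $H$ is smooth, its identity component $H^0$ maps onto $\Ga^m$, and $H=V^F+H^0$. A smooth connected unipotent group over a perfect field is split. Hence $H^0\simeq\A^m_K$, and all torsors under $H^0$ over $K$ are trivial.

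(2) Suppose that $H\ne H^0$. Then some nonzero homomorphism $V^F\to\F_p$ vanishes on $V^F\cap H^0$. Write it as $\Tr_{\F_q/\F_p}\circ\varphi$, with $\varphi$ a nonzero linear form on $V$ defined over $\F_q$. Let $q=p^e$. The homomorphism $y=\sum_{i=0}^{e-1}\varphi(v)^{p^i}$ from $H^0$ to $\Ga$ vanishes on $V^F\cap H^0$, so it is a polynomial in $t$. But $y^p-y=\varphi(\xi(t))$ is a polynomial of degree one, which is impossible.
\end{proof}

\section{Deligne--Lusztig varieties and words}\label{sec:words}

\subsection{A chart}\

Let $G$ be a connected reductive group over $\F_q$ with Frobenius morphism $F$. Choose opposite $F$-stable Borel subgroups $B$ and $TU$, where $T$ is their common maximal torus and $U$ is unipotent. Let $S$ index the simple roots $\alpha_i$ occurring in $U$. Let $x_i:\Ga\to U$ be the root subgroups and let $s_i$ be the simple reflections in the Weyl group $W$. The Frobenius acts on $S$ and on $W$. For $w\in W$, the Deligne--Lusztig variety
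\[
X(w)=\{gB\in G/B: g^{-1}F(g)\in BwB\}
\]
is smooth of pure dimension $\ell(w)$. Its preimage in $G$ is a $G^F$-torsor over $BwB$, so $G^F$ permutes its components transitively. All constructions in this section depend only on the adjoint group of $G$.

A \emph{word} is a sequence $\bi=(i_1,\dots,i_\ell)$ in $S$. Its \emph{support} is the smallest $F$-stable subset of $S$ containing its letters. If a reduced word for $w$ has support $S$, then $X(w)$ is irreducible \cite{BR}.

\begin{definition}
For a word $\bi$, put $x_\bi(t)=x_{i_1}(t_1)\cdots x_{i_\ell}(t_\ell)$ and
\[
Z(\bi)=Z_G(\bi):=\{(u,t)\in U\times\Gm^\ell: u^{-1}F(u)=x_\bi(t)\}.
\]
This is a $U^F$-torsor over $\Gm^\ell$. Hence it is smooth and its components are isomorphic to each other. Write $Z^0(\bi)$ for any one of them.
\end{definition}

\begin{lemma}\label{lem:chart}
Let $\bi$ be a reduced word for $w$. Then $x_\bi$ is an injective dominant map from $\Gm^\ell$ to $U\cap BwB$, and every component of $X(w)$ is inseparably birational to $Z^0(\bi)$.
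\end{lemma}

\begin{proof}
For $t\ne0$ we have $x_i(t)\in Bs_iB$. So the partial products of $x_\bi(t)$ give a gallery of type $\bi$ from $B$ to $x_\bi(t)B$. Since $\bi$ is reduced, $x_\bi(t)$ lies in $BwB$ and determines this gallery. Since $U\cap B=1$, it determines $t$. The variety $U\cap BwB$ is open in $BwB/B$, so it is irreducible of dimension $\ell$. This proves the first claim. It follows that $(u,t)\mapsto uB$ is an injective morphism $Z(\bi)\to X(w)$ between varieties of pure dimension $\ell$, which proves the second.
\end{proof}

The last map also shows that $Z(\bi)$ is irreducible when $\bi$ is reduced with support $S$.

\subsection{Three moves}\

Besides the usual \emph{braid moves}, we use the following operations on words:
\[
\text{\emph{rotation}: }\ (i,\bj)\mapsto(\bj,F(i)),\qquad\qquad
\text{\emph{merging}: }\ (\bj,i,i,\bj')\mapsto(\bj,i,\bj').
\]
All three moves preserve the support. The next lemma is the birational form of the reduction in the proof of \cite[Theorem~1.6]{DL}.

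\begin{lemma}\label{lem:moves}
If $\bi'$ arises from $\bi$ by a braid move or a rotation, then $Z^0(\bi)\sim Z^0(\bi')$. If it arises by merging, then $Z^0(\bi)\sim Z^0(\bi')\times\PP^1$.
\end{lemma}

\begin{proof}
A braid move replaces one reduced word for some $v\in W$ by another. By Lemma~\ref{lem:chart}, both $x_\bi$ and $x_{\bi'}$ then factor through the same map $\Gm^a\times(U\cap BvB)\times\Gm^b\to U$, by injective dominant morphisms. Pulling back the Lang torsor gives the claim.

For a rotation, write $F(x_i(t))=x_{F(i)}(ct^q)$ with $c\in k^\times$. The map
\[
(u,t_1,\dots,t_\ell)\mapsto(ux_i(t_1),t_2,\dots,t_\ell,ct_1^q)
\]
is a bijective morphism $Z(\bi)\to Z(\bi')$. For merging, use $x_i(t)x_i(t')=x_i(t+t')$.
\end{proof}

The group $W$ acts on itself by $F$-conjugation, $w\mapsto xwF(x)^{-1}$. A class is \emph{elliptic} if it meets no proper $F$-stable standard parabolic subgroup. Equivalently, $wF$ fixes no nonzero vector in the reflection representation \cite[\S4.1]{HN12}. We use the following facts, which originate in \cite{GKP} in the twisted case.
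\begin{enumerate}
\item[(M1)] Every $w$ can be brought to an element of minimal length in its class by steps $w\mapsto s_iwF(s_i)$ that do not increase the length \cite[Theorem~3.1]{HN12}.
\item[(M2)] If $w$ has minimal length in its class and has support $S$, then its class is elliptic \cite[Theorem~7.5]{He07}.
\item[(M3)] Any two elements of minimal length in an elliptic class are joined by steps as in (M1) that preserve the length \cite[Corollary~4.3]{HN12}.
\end{enumerate}

\begin{proposition}\label{prop:reduce}
Let $\bi$ be a word with support $S$. There is an elliptic class with the following property: the three moves transform $\bi$ into any given reduced word of any given element of minimal length in this class.
\end{proposition}

\begin{proof}
By Tits' solution of the word problem, braid moves and merging make $\bi$ reduced, and any two reduced words of an element are related by braid moves. So let $\bi$ be a reduced word for $w$, and put $w'=s_iwF(s_i)$.

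Suppose that $\ell(w')=\ell(w)$ and $w'\ne w$. By the exchange condition, $s_iw<w$ or $s_iw'<w'$. So a reduced word for one of $w,w'$ is a rotation of a reduced word for the other. As $F$ has finite order on $S$, the inverse of a rotation is a composite of rotations. Thus we can pass from $w$ to $w'$.

Suppose that $\ell(w')=\ell(w)-2$. Then $w$ has a reduced word $(i,\bj,F(i))$. Rotation and merging turn it into the shorter reduced word $(\bj,F(i))$.

By (M1) and induction on the length, we reach an element of minimal length in its class. Its support is still $S$. Now apply (M2) and (M3).
\end{proof}

\subsection{Passing to a Levi subgroup}\label{ssec:levi}\

Let $I\subseteq S$ be $F$-stable, with standard Levi subgroup $L$, and write $U=R\rtimes U_L$, where $U_L=U\cap L$. The \emph{depth} of a root $\sum n_i\alpha_i$ is $\sum_{i\notin I}n_i$. Let $R'\subseteq R$ be generated by the root subgroups of depth at least two. Then $R/R'$ is a vector group, and its scalar multiplication is induced by a central cocharacter of the image of $L$ in the adjoint group, defined over $\F_q$. Hence $L$ acts linearly on $R/R'$, and $F$ gives it an $\F_q$-structure.

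For a word $\bi$, let $\bi_I$ be the subword of letters in $I$, and let $t_I$ denote the corresponding coordinates. Define $\overline Z(\bi)$ in the same way as $Z(\bi)$, with $U/R'$ in place of $U$. The projections give morphisms
\begin{equation}\label{eq:proj}
Z(\bi)\longrightarrow\overline Z(\bi)\longrightarrow Z_L(\bi_I).
\end{equation}
They are smooth, and they are surjective by Lang's theorem for $R'$ and $R/R'$.

\begin{proposition}\label{prop:linear}
Let $m$ be the number of letters of $\bi$ outside $I$. Every component of $\overline Z(\bi)$ is inseparably birational to $Z_L^0(\bi_I)\times\PP^m$.
\end{proposition}

\begin{proof}
Write an element of $U/R'$ as $vl$, with $v\in R/R'$ and $l\in U_L$. For $i\notin I$ let $e_i\in R/R'$ be the image of $x_i(1)$. Put $l_j=l\prod_{h<j,\,i_h\in I}x_{i_h}(t_h)$. The equation $(vl)^{-1}F(vl)=x_\bi(t)$ is equivalent to the two equations
\[
l^{-1}F(l)=x_{\bi_I}(t_I),\qquad F(v)-v=\sum_{j:\,i_j\notin I}t_j\,\Ad(l_j)e_{i_j}.
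\]
The first defines $Z_L(\bi_I)$, and the $l_j$ are functions on this variety. Let $K$ be the perfect closure of the function field of one of its components. The fibre of $\overline Z(\bi)$ over $K$ is the dense open subset of a group $H(\xi)$ on which the remaining $m$ coordinates $t_j$ are nonzero. Apply Lemma~\ref{lem:additive}(1).
\end{proof}

\begin{corollary}\label{cor:linear}
If $G$ is classical and has no factor of type ${}^2A_{2n}$, then $Z^0(\bi)$ is inseparably rational for every word $\bi$.
\end{corollary}

\begin{proof}
We use induction on $|S|$; the case $S=\emptyset$ is trivial. Take a component of the Dynkin diagram, and let $F^d$ generate its stabiliser. Choose a node of it that is fixed by $F^d$ and has coefficient one in the highest root. Any node with coefficient one will do in the untwisted types. Take the middle node in type ${}^2A_{2n-1}$, and the first node in type ${}^2D_n$. Let $I$ be the complement of its $F$-orbit. Then $R'=1$. In the two twisted cases, what remains of the component consists of two copies of $A_{n-1}$ interchanged by $F^d$, or has type ${}^2D_{n-1}$, where ${}^2D_3={}^2A_3$. So $L$ again satisfies the hypothesis, and Proposition~\ref{prop:linear} applies.
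\end{proof}

\section{Odd unitary groups}\label{sec:unitary}

In this section $N=2n+1\ge3$ and $G=\GL_N$, with
\[
F(g)=J\,{}^t\bar g^{-1}J.
\]
Here the bar raises the entries to the $q$-th power, and $J$ is the antidiagonal matrix of ones. We take $U$ upper triangular, $B$ lower triangular, $S=\{1,\dots,2n\}$ and $x_i(t)=1+tE_{i,i+1}$. Then $W$ is the symmetric group on $N$ letters, $F(i)=N-i$, and $F(w)=w_0ww_0$ for the longest element $w_0$.

\subsection{The varieties $\boldsymbol{Y_n(q)}$}\

Put $h(x,y)=\sum_i x_i^qy_{N+1-i}$. For a subspace $M\subseteq k^N$, put $M^\perp=\{y:h(M,y)=0\}$. After a change of coordinates, $Y_n(q)$ is the variety of $n$-dimensional subspaces $M$ with $M\subseteq M^\perp$. The following facts are known, cf.\ \cite{VW,Che}; we include a proof in the form that we need.

\begin{lemma}\label{lem:Y}
The variety $Y_n(q)$ is smooth and irreducible of dimension $n$. Moreover:
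\begin{enumerate}
\item it contains no rational curve over any algebraically closed extension of $k$;
\item $Y_n(q)\sim X(c)$, where $c=s_{n+1}s_{n+2}\cdots s_{2n}$;
\item $k(Y_n(q))^{\perf}$ contains the function field of a curve of positive genus.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $Y=Y_n(q)$ is cut out by $n^2$ equations in a Grassmannian of dimension $n^2+n$. The tangent space defined by these equations at $M$ is $\Hom(M,M^\perp/M)$, which has dimension $n$. So $Y$ is smooth of pure dimension $n$.

Regard $M$ as a vector bundle on $Y$. The quotient $\mathcal O^N/M^\perp$ is dual to the $q$-Frobenius pullback of $M$. Hence $M^\perp/M\simeq(\det M)^{q-1}$, and
\[
\Omega_Y\simeq M\otimes(\det M)^{1-q}\simeq\textstyle\bigwedge^{n-1}M^\vee\otimes(\det M^\vee)^{q-2}
\]
is globally generated. The normalisation of a rational curve would give a nonzero map from the pullback of $\Omega_Y$ to $\mathcal O_{\PP^1}(-2)$. This proves (1).

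Identify $G/B$ with the variety of flags $V_\bullet$, where $\dim V_j=j$. Then $(FV)_j=V_{N-j}^\perp$, and $s_i$ corresponds to changing $V_{N-i}$. A flag lies in $X(c)$ if $FV$ is obtained from $V$ by changing $V_n,V_{n-1},\dots,V_1$ in this order. For $j\le n$ this gives
\[
V_{N-j}=V_j^\perp,\qquad V_{j-1}=V_j\cap(FV)_j=V_j\cap V_j^{\perp\perp}.
\]
So $V_\bullet\mapsto V_n$ is an injective morphism $X(c)\to Y$. Its image is irreducible of dimension $n$ and stable under $G^F$. The preimage of $Y$ in $G$ is a $G^F$-torsor over a product of two parabolic subgroups, which is irreducible. Thus $G^F$ is transitive on the components of $Y$. Hence $Y$ is irreducible and (2) holds.

Finally, apply \eqref{eq:proj} to the word $(n+1,\dots,2n)$ and to $I=\{n,n+1\}$. By (2) for $n=1$, the target is inseparably birational to $Y_1(q)$. This is a smooth plane curve of degree $q+1\ge3$, which proves (3).
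\end{proof}

\subsection{A central direction}\

Let $I=S\setminus\{n,n+1\}$, and keep the notation of Subsection~\ref{ssec:levi}. Then $L=\GL_n\times\GL_1\times\GL_n$, and $F$ interchanges the two factors $\GL_n$. The group $R'$ is the upper right $n\times n$ block. It is central in $R$, and it is a vector space on which $F$ is $q$-linear. Put $e=E_{n,n+2}$, viewed as a vector in $R'$, and $x_\theta(\gamma)=1+\gamma e$.

\begin{lemma}\label{lem:forms}
Every linear form on $R'$ that is invariant under $U_L^F$ is a multiple of the $(n,n+2)$-entry.
\end{lemma}

\begin{proof}
Let $J$ now have size $n$. The group $U_L^F$ consists of the matrices $\diag(g,1,J\,{}^t\bar g^{-1}J)$, with $g\in\GL_n(\F_{q^2})$ upper unitriangular. Write an element of $R'$ as $CJ$. The action is then $C\mapsto gC\,{}^t\bar g$, and the $(n,n+2)$-entry is $C_{nn}$. An invariant form $\varphi$ gives a bilinear form $\beta(a,b)=\varphi(a\,{}^tb)$ on $k^n$ with $\beta(ga,\bar gb)=\beta(a,b)$.

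Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis, and take $g=1+\lambda E_{in}$ with $i<n$. We get
\[
\lambda a_n\beta(\varepsilon_i,b)+\lambda^qb_n\beta(a,\varepsilon_i)+\lambda^{q+1}a_nb_n\beta(\varepsilon_i,\varepsilon_i)=0\qquad\text{for all }\lambda\in\F_{q^2}.
\]
Since $q+1<q^2$, each coefficient vanishes. So $\beta(a,b)$ is a multiple of $a_nb_n$.
\end{proof}

\begin{proposition}\label{prop:central}
Let $\bi=(\bj,n,n+1,n)$ be a reduced word with support $S$. Then $Z(\bi)$ is inseparably rational.
\end{proposition}

\begin{proof}
Let $\ell$ be the length of $\bi$, and put $\bi'=(\bj,n,n+1)$. We have
\[
x_n(a)\,x_{n+1}(b)\,x_n(a')=x_n(a+a')\,x_{n+1}(b)\,x_\theta(-a'b),
\]
and $(a,b,a')\mapsto(a+a',b,-a'b)$ is birational. So $Z(\bi)$ shares a dense open subset with
\[
Z^\sharp=\{(u,t,\gamma)\in U\times\Gm^{\ell-1}\times\A^1:u^{-1}F(u)=x_{\bi'}(t)\,x_\theta(\gamma)\}.
\]
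In particular $Z^\sharp$ is irreducible. As in \eqref{eq:proj}, there are surjections
\[
Z^\sharp\longrightarrow\overline Z(\bi')\longrightarrow Z_L(\bi'_I),
\]
so all three varieties are irreducible. By Corollary~\ref{cor:linear} for $L$ and Proposition~\ref{prop:linear}, the variety $\overline Z(\bi')$ is inseparably rational. Let $K$ be the perfect closure of its function field. It remains to show that the fibre of $Z^\sharp$ over $K$ is an affine line.

Lift the generic point to a pair $(u_0,t)$ with $u_0\in U(K)$, and let $l$ be the image of $u_0$ in $U_L$. Write $u=zu_0$ with $z\in R'$. Since $R$ centralises $R'$, the equation of the fibre is
\[
F(z)-z=\eta+\gamma\,\xi,\qquad\text{where }\ \eta=u_0\,x_{\bi'}(t)\,F(u_0)^{-1}\in R'(K),\quad \xi=\Ad(F(l))e.
\]
So the fibre is a torsor under $H(\xi)$. By Lemma~\ref{lem:additive}(2), it suffices to show that the space $\Phi$ of $k$-linear forms on $R'$ that vanish on $\xi$ is zero.

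As $Z_L(\bi'_I)$ is irreducible, a form lies in $\Phi$ exactly when it vanishes on $\Ad(F(l))e$ at every point of this variety. The group $U_L^F$ acts on $Z_L(\bi'_I)$ by left multiplication on $l$, so it preserves $\Phi$. It is a finite $p$-group. Hence, if $\Phi\ne0$, then $\Phi$ contains a nonzero invariant form. By Lemma~\ref{lem:forms}, the $(n,n+2)$-entry of $\xi$ would then vanish. But this entry is $1$, because $F(l)$ is upper unitriangular.
\end{proof}

\subsection{Elements of minimal length}\

To $w\in W$ attach the permutation $\pi=w_0w$. This identifies $F$-conjugacy classes with ordinary conjugacy classes. On the reflection representation $wF$ is conjugate to $-\pi$. So the class of $w$ is elliptic if and only if all cycles of $\pi$ have odd length. In that case the number of cycles is odd.

Call a pair $\{x,y\}$ with $x<y$ \emph{ascending} if $\pi(x)<\pi(y)$. Then $\ell(w)$ is the number of ascending pairs. The element $w$ has a reduced word ending in $(n,n+1,n)$ if and only if
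\begin{equation}\label{eq:middle}
\pi(n)<\pi(n+1)<\pi(n+2).
\end{equation}
Representatives of minimal length for these classes are given in \cite{GKP,He07}. We need one that satisfies \eqref{eq:middle}, so we construct it directly.

\begin{proposition}\label{prop:perm}
Consider the elliptic class with cycle lengths $\lambda_1\ge\dots\ge\lambda_r$, where $\lambda_i=2m_i+1$. Its minimal length is
\begin{equation}\label{eq:length}
\sum_i m_i+\sum_{i<j}\lambda_j.
\end{equation}
If $r\ge3$, then it contains an element of minimal length that satisfies \eqref{eq:middle}.
\end{proposition}

\begin{proof}
We first show that \eqref{eq:length} is a lower bound. Let $C$ be a cycle of $\pi$ of length $\lambda=2m+1$, with its induced order. Let $v$ be the composite of $\pi|_C$ with the reversal of $C$. The number of ascending pairs in $C$ is the length of $v$. Suppose that for some $1\le i\le m$, neither $s_i$ nor $s_{\lambda-i}$ occurs in a reduced word for $v$. Then $\pi$ preserves the set consisting of the first $i$ and the last $i$ elements of $C$. This is a proper subset of $C$, which is impossible. So $C$ contains at least $m$ ascending pairs.

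Let $C'$ be another cycle, of length $\lambda'$. By symmetry we may assume that the smallest element $x_0$ of $C\cup C'$ lies in $C$. For $x\in C$ put
\[
\rho(x)=\#\{y\in C':y<x\}-\lambda'/2.
\]
An element $y\in C'$ forms an ascending pair with $x$ if and only if it satisfies exactly one of the conditions $y<x$ and $\pi(y)>\pi(x)$. These conditions define sets of sizes $\lambda'/2+\rho(x)$ and $\lambda'/2-\rho(\pi x)$. So there are at least $|\rho(x)+\rho(\pi x)|$ such elements $y$. Since $\lambda$ is odd,
\[
\sum_{a=0}^{\lambda-1}(-1)^a\bigl(\rho(\pi^ax_0)+\rho(\pi^{a+1}x_0)\bigr)=2\rho(x_0)=-\lambda'.
\]
Hence at least $\min(\lambda,\lambda')$ ascending pairs meet both $C$ and $C'$. This proves the lower bound.

To attain it, let $C_i=\{(i,a):-m_i\le a\le m_i\}$. Identify the union of the $C_i$ with $\{1,\dots,N\}$ by listing its elements in the following order:
\begin{itemize}
\item first those with $a<0$, by increasing $i$, and for fixed $i$ by increasing $a$;
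\item then $(1,0),(2,0),\dots,(r,0)$, which occupy the $r$ middle positions;
\item last those with $a>0$, by decreasing $i$, and for fixed $i$ by increasing $a$.
\end{itemize}
Let $\tau_i$ be the involution of $\{-m_i,\dots,m_i\}$ that exchanges $2b$ and $2b+1$ whenever both lie in this set. Define
\[
\pi(i,a)=(i,-\tau_i(a)).
\]
The involutions $\tau_i$ and $a\mapsto-a$ generate a group that is transitive on $C_i$, since $|a|$ can always be decreased if $a\ne0$. So $\pi$ has one orbit on $C_i$, or two orbits of the same size. As $\lambda_i$ is odd, $C_i$ is a single cycle. The involution $\tau_i$ is a product of $m_i$ disjoint adjacent transpositions, so $C_i$ contains exactly $m_i$ ascending pairs.

Now let $i<j$. If $m_i=0$, then $C_i$ and $C_j$ are fixed points, and they give $1=\lambda_j$ ascending pair. If $m_i>0$, then $C_j$ lies strictly between $(i,-1)$ and $(i,1)$. For $a\notin\{0,1\}$, the elements $(i,a)$ and $\pi(i,a)$ lie on opposite sides of $C_j$, so $(i,a)$ forms no ascending pair with an element of $C_j$. We have $\pi(i,0)=(i,-1)$ and $\pi(i,1)=(i,0)$. So $y\in C_j$ forms an ascending pair with $(i,0)$ exactly when $y>(i,0)$, and with $(i,1)$ exactly when $\pi(y)<(i,0)$. This gives $\lambda_j$ pairs in total. Thus $\pi$ has exactly \eqref{eq:length} ascending pairs.

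Finally, $\pi(i,0)$ equals $(i,-1)$ if $m_i>0$, and $(i,0)$ if $m_i=0$. The indices of the first kind precede those of the second. So $\pi$ is increasing on the $r$ middle positions, which gives \eqref{eq:middle} when $r\ge3$.
\end{proof}

\subsection{The dichotomy}\

Given a word $\bi$, let $(j_1,\dots,j_d)$ be its subword of letters in $\{n,n+1\}$. If $d=0$, put $\nu(\bi)=0$. Otherwise put $j_{d+1}=F(j_1)$ and
\[
\nu(\bi)=\#\{1\le a\le d:j_a\ne j_{a+1}\}.
\]
This number is odd, since $j_{d+1}\ne j_1$. We have $\nu(\bi)=1$ if and only if $d>0$ and the sequence $(j_1,\dots,j_d)$ changes value at most once. If $\bi$ is a reduced word for $w$, then this is condition \eqref{eq:bruhat}, by the subword description of the Bruhat order.

\begin{theorem}\label{thm:unitary}
Let $\bi$ be a word of length $\ell$ with support $S$. Then
\[
Z^0(\bi)\sim\begin{cases}\PP^{\ell-n}\times Y_n(q)&\text{if }\nu(\bi)=1,\\ \PP^\ell&\text{if }\nu(\bi)\ge3.\end{cases}
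\]
\end{theorem}

\begin{proof}
Rotation and merging preserve $\nu$, and so do braid moves that involve at most one of the letters $n$ and $n+1$. Before and after a braid move that involves both, we have $\nu\ge3$. So the three moves preserve the case distinction. By Lemma~\ref{lem:moves} they also preserve the truth of the assertion.

Apply Proposition~\ref{prop:reduce} to $\bi$, and let $r$ be the number of cycles in the resulting elliptic class. If $r\ge3$, then by Proposition~\ref{prop:perm} we reach a reduced word ending in $(n,n+1,n)$. This word has $\nu\ge3$, and the assertion for it is Proposition~\ref{prop:central}.

There is only one class with $r=1$, so it remains to prove the assertion for one word that leads to this class. Take the word $(n+1,\dots,2n)$. The moves do not increase the length, while for $r\ge3$ the number \eqref{eq:length} is at least $n-\frac{r-1}2+\binom r2>n$. So this word leads to the class with $r=1$. It has $\nu=1$, and the assertion for it is Lemma~\ref{lem:Y}(2).
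\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:chart}, it suffices to show that $Z_G^0(\bi)$ has the form \eqref{eq:form} for every word $\bi$. Let $L$ be the Levi subgroup attached to the support of $\bi$; it is again classical. Then $Z_L(\bi)$ is open and closed in $Z_G(\bi)$, since both are finite \'etale over the same torus. So we may assume that $\bi$ has support $S$. The variety $Z_G(\bi)$ is a product indexed by the $\F_q$-simple factors of the adjoint group, so we may assume that there is one factor. By Corollary~\ref{cor:linear}, we may assume that it has type ${}^2A_{2n}$.

Thus $G=G_1\times\dots\times G_d$ over $k$, and $F$ maps $G_a$ to $G_{a+1}$, with indices modulo $d$. Letters from different factors commute. Move the letters of $G_2$ to the front and rotate them into $G_3$, then do the same with the letters of $G_3$, and so on. By Lemma~\ref{lem:moves} we may therefore assume that all letters belong to $G_1$. For $u=(u_1,\dots,u_d)$, the equation of $Z_G(\bi)$ now says that $u_{a+1}=F(u_a)$ for $a<d$, and that $u_1^{-1}F^d(u_1)=x_\bi(t)$. So $Z_G(\bi)$ is the variety attached to $\bi$ and to the unitary group $(G_1,F^d)$ over $\F_{q^d}$. Theorem~\ref{thm:unitary} gives \eqref{eq:form}.

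The last assertion follows from Lemma~\ref{lem:Y}(1) and Lemma~\ref{lem:basic}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The variety $X$ has a smooth projective model \cite[\S9.10]{DL}. By Lemma~\ref{lem:basic}(1), condition (i) implies (ii) and (iv). Condition (ii) implies (iii), because abelian varieties contain no rational curves. Condition (iv) implies (iii), because a simply connected smooth projective variety has trivial Albanese variety.

If (i) fails, then $s\ge1$ in \eqref{eq:form}. By Lemma~\ref{lem:Y}(3), the field $k(X)^{\perf}$ contains $k(C)$ for a curve $C$ of positive genus. Then $k(X)$ contains $k(C)^{p^e}$ for some $e$. This is the function field of a curve of the same genus, so (iii) fails.

Now let $G=\mathrm{U}_{2n+1}$, and let $I$ be the support of a reduced word $\bi$ for $w$. If $n\notin I$, then $F$ interchanges the connected components of $I$ in pairs. So (i) holds by Corollary~\ref{cor:linear}, and \eqref{eq:bruhat} fails. If $n\in I$, then the component of $I$ containing $n$ has type ${}^2A_{2m}$ for some $m\ge1$, and the other components are interchanged in pairs. Deleting the letters in the other components does not change $\nu(\bi)$. By Theorem~\ref{thm:unitary} we have $X\sim\PP^{\ell(w)-m}\times Y_m(q)$ if \eqref{eq:bruhat} holds, and $X\sim\PP^{\ell(w)}$ otherwise.
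\end{proof}

\section{Affine Deligne--Lusztig varieties and supersingular strata}\label{sec:affine}

\subsection{Proof of Theorem~\ref{thm:C}}\

That $\mathbf G$ is of classical type means that the special fibre of its reductive model is classical. Let $\sigma$ be the Frobenius, and let $\widetilde W$ be the Iwahori--Weyl group. We use the following results. In mixed characteristic they are statements about perfect schemes; see \cite[Section~3]{HZZ}.
\begin{enumerate}
\item[(A1)] Every $w\in\widetilde W$ can be brought to an element of minimal length in its $\sigma$-conjugacy class by steps $w\mapsto sw\sigma(s)$, with $s$ a simple reflection, that do not increase the length \cite[Theorem~A]{HN14}.
\item[(A2)] If $\ell(sw\sigma(s))=\ell(w)$, then $X_w(b)$ and $X_{sw\sigma(s)}(b)$ are universally homeomorphic. If $\ell(sw\sigma(s))=\ell(w)-2$, then up to universal homeomorphism $X_w(b)$ is the disjoint union of a closed and an open subset. These are Zariski locally trivial bundles, with fibres $\A^1$ and $\Gm$, over $X_{sw\sigma(s)}(b)$ and $X_{sw}(b)$ respectively \cite[Corollary~2.5.3]{GH}.
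\item[(A3)] Let $w$ have minimal length in its class, with $X_w(b)\ne\emptyset$. Up to universal homeomorphism, $X_w(b)$ is a disjoint union of Deligne--Lusztig varieties for the reductive quotient $M_I$ of a standard parahoric subgroup. The Frobenius of $M_I$ is $\Ad(x)\circ\sigma$, where $x\in\widetilde W$ is a $\sigma$-straight representative of $b$ such that $\Ad(x)\circ\sigma$ preserves $I$ \cite[Theorem~4.8 and its proof]{He14}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
In the second case of (A2), the generic point of a component of $X_w(b)$ is a generic point of one of the two bundles. So induction on $\ell(w)$ shows that every component of $X_w(b)$ is inseparably birational to $\PP^a\times X$, where $X$ is a component of a Deligne--Lusztig variety for a group $M_I$ as in (A3).

We check that $M_I$ is classical. Its Dynkin diagram is a subdiagram of finite type of the affine diagram of $\mathbf G$, so its components have types $A$, $B$, $C$ and $D$. It remains to exclude triality. A component of type $D_4$ gives a subsystem $\{\pm\varepsilon_a\pm\varepsilon_b\}$, on four indices, inside a factor of type $B$ or $D$ of the root system of $\mathbf G$. A power of $\Ad(x)\circ\sigma$ that preserves this component also preserves that factor. Since $\mathbf G$ is classical, it acts there by a signed permutation of the $\varepsilon_a$. Hence it induces a diagram automorphism of $D_4$ of order at most two.

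Theorem~\ref{thm:A} now gives \eqref{eq:form}. The proof of the equivalence of (i), (ii) and (iii) used only \eqref{eq:form}.
\end{proof}

\subsection{Siegel moduli spaces}\

Let $\mathcal A_{g,\mathrm{Iw}}$ be the Siegel moduli space over $k$ with Iwahori level structure at $p$, and with a principal level structure of level at least three and prime to $p$.

\begin{corollary}\label{cor:siegel}
Let $X$ be an irreducible component of the supersingular part of a Kottwitz--Rapoport stratum of $\mathcal A_{g,\mathrm{Iw}}$. Then either $X$ is inseparably rational, or $g$ is odd and
\[
X\sim\PP^a\times Y_m(p)\qquad\text{for some }1\le m\le(g-1)/2.
\]
\end{corollary}

\begin{proof}
Let $b$ be the supersingular class for $\GSp_{2g}$. We use Rapoport--Zink uniformisation \cite[Theorem~6.30]{RZ}, together with \cite[Proposition~3.11]{Zhu} for the members of the isogeny chain. They identify the perfection of the supersingular part of the stratum with a finite union of quotients $\Gamma\backslash X_w(b)$. Here $\Gamma$ is discrete in $J_b(\mathbb Q_p)$, and it is torsion-free by the choice of level. The stabiliser in $J_b(\mathbb Q_p)$ of an irreducible component is compact, so it meets $\Gamma$ trivially. Hence $X$ is inseparably birational to a component of $X_w(b)$.

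Since $b$ is basic, the element $x$ in (A3) has length zero. So $\Ad(x)\circ\sigma$ acts on the affine diagram $\{0,\dots,g\}$ by $i\mapsto g-i$. It interchanges the components of $I$ in pairs, except for at most one. That one is an interval $\{j+1,\dots,g-j-1\}$ with $j\ge0$, and it gives the unitary group $\mathrm U_{g-2j}$ over $\F_p$. The claim follows from Corollary~\ref{cor:linear} and the last paragraph of the proof of Theorem~\ref{thm:B}.
\end{proof}

\begin{remark}
The supersingular Kottwitz--Rapoport strata studied by G\"ortz and Yu \cite{GY} are themselves disjoint unions of Deligne--Lusztig varieties. For these no recursion is needed: condition \eqref{eq:bruhat}, applied to the odd unitary factor if there is one, decides which case of Corollary~\ref{cor:siegel} occurs.
\end{remark}

\end{document}
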